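# Non-density of essentially finite bundles by semicontinuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghiasabadi and Reppen proved that, on a curve of genus at least two in characteristic zero, essentially finite $G$-bundles are not dense in the moduli space of semistable $G$-bundles of degree zero when $G$ has semisimple rank one. We give a one-page proof. Every finite subgroup of $\mathrm{PGL}_2$ fixes a nonzero binary form of degree 24, whereas the 24th symmetric power of a suitable nonsplit extension of line bundles has no sections. Semicontinuity finishes the argument. The same method proves the extension, due to Olsson, Reppen and Tajakka, to all connected reductive groups other than tori.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $0$, $X$ is a smooth connected projective curve over $k$ of genus $g\ge 2$, and $G$ is a connected reductive group over $k$.

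A $G$-bundle on $X$ is *essentially finite* if it admits a reduction to a finite subgroup of $G$. Let $M_G^{\mathrm{ss},0}$ be the moduli space of semistable $G$-bundles of degree $0$. Let $M_G^{\mathrm{ef},0}$ be the set of its points represented by essentially finite bundles. The main theorem of Ghiasabadi and Reppen is the following.

**Theorem A** ([GR, Theorem 1.4]). *If $G$ has semisimple rank one, then $M_G^{\mathrm{ef},0}$ is not Zariski dense in $M_G^{\mathrm{ss},0}$.*

It was later extended to every group for which it can hold.

**Theorem B** ([ORT, Theorem 1.5]). *If $G$ is not a torus, then $M_G^{\mathrm{ef},0}$ is not Zariski dense in $M_G^{\mathrm{ss},0}$.*

Both statements fail in genus at most one [GR] and in positive characteristic [DM].

### Previous proofs

The proofs known to me all place the essentially finite bundles in finitely many auxiliary families and bound the dimensions of those families.

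- Ghiasabadi and Reppen [GR] reduce to $\mathrm{PGL}_2$ and use the classification of its finite subgroups up to conjugacy. They treat $A_4$, $S_4$ and $A_5$ by finite generation of $\pi_1(X)$. For the other subgroups they use a moduli space of bundles under the disconnected group $\mathrm O(2)$, show that it maps to the moduli space for $\mathrm{PGL}_2$, and compare dimensions.
- Weissmann [W] independently treats $\mathrm{GL}_n$ for $n\geq 2$. Using Jordan's theorem and descent, he constructs one étale cover that tests stability on all étale covers. He then bounds the dimension of the locus that loses stability on this cover.
- Olsson, Reppen and Tajakka [ORT] construct moduli spaces for disconnected reductive group schemes and refine Jordan's theorem. They deduce the bound $\dim\overline{M_G^{\mathrm{ef},0}}\le g\operatorname{rk}G$, which gives Theorem B.
- For $\mathrm{SL}_2$ over $\mathbb C$, non-density can also be read off from earlier work of Kim [K]. He uses Prym varieties to describe the stable bundles that have a non-stable symmetric power.

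### What is new

The theorems are known, and the contribution here is the proof. It rests on the observation that **a single nontrivial irreducible representation $V$ of $G$ has a nonzero fixed vector for every finite subgroup**. All essentially finite bundles $P$ therefore satisfy one closed condition,
$$H^0(X,P\times^G V)\neq 0,$$
and it remains to write down one bundle that violates it.

This argument needs no auxiliary moduli space, no construction of étale covers, no fundamental group of $X$, no result on preservation of semistability, and no dimension estimate for a family containing the essentially finite bundles. It treats all groups of semisimple rank one at once and uses no result of [GR], [W], [ORT] or [K]. It does not give the dimension bounds of [W] and [ORT].

The individual techniques have precedents. Forming invariants as products over cosets is classical. Generic vanishing of $H^0$ is also known: see [H, p. 53] for symmetric powers, and [WW, Theorem 1.3] for a stronger vanishing theorem over $\mathbb C$. Biswas and Hoffmann [BH, §§3–5] test such vanishing on nonsplit Borel bundles in order to produce regularly stable bundles. Lemmas 2 and 4 use the same device, and we prove them directly.

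Sections 2 and 3 contain the complete proof of Theorem A. Section 4 proves Theorem B and is not needed for Theorem A.

## 2. The criterion

Let $\mathcal M$ be the stack of $G$-bundles of degree $0$ on $X$, that is, the connected component of the trivial bundle in the stack of all $G$-bundles. Let $\pi:\mathcal M^{\mathrm{ss}}\to M_G^{\mathrm{ss},0}$ be the map from the semistable locus to the moduli space. We use two foundational facts.

1. The stack $\mathcal M$ is smooth and connected, hence irreducible.
2. The stable bundles form a nonempty open substack $\mathcal M^{\mathrm s}$. Every open substack of $\mathcal M^{\mathrm s}$ is the preimage under $\pi$ of an open subset of $M_G^{\mathrm{ss},0}$.

The last assertion is the usual statement that the GIT quotient is geometric on the stable locus. These facts go back to Ramanathan [R]. They are recorded over any algebraically closed field in [BH, §2]: see the opening paragraphs, Lemma 2.1 and the paragraph after it, and the proof of Proposition 2.3. In particular, they also hold in positive characteristic, where the theorems are false.

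For a $G$-bundle $P$ and a finite-dimensional representation $V$, write $P(V)=P\times^G V$.

**Criterion.** *Suppose that $G$ has a finite-dimensional representation $V$ such that*

*(a) every finite subgroup of $G$ fixes a nonzero vector of $V$;*

*(b) $H^0(X,P_0(V))=0$ for some $G$-bundle $P_0$ of degree $0$.*

*Then $M_G^{\mathrm{ef},0}$ is not dense in $M_G^{\mathrm{ss},0}$.*

*Proof.* By semicontinuity and (b), the condition $H^0(X,P(V))=0$ defines a nonempty open substack of $\mathcal M$. Its intersection with $\mathcal M^{\mathrm s}$ is nonempty by irreducibility. So this intersection equals $\pi^{-1}(\Omega)$ for a nonempty open set $\Omega\subset M_G^{\mathrm{ss},0}$.

If $P$ reduces to a torsor $F$ under a finite subgroup $\Gamma$, then a nonzero $\Gamma$-fixed vector gives a nonzero section of $P(V)=F\times^\Gamma V$. By (a), the set $\Omega$ is therefore disjoint from $M_G^{\mathrm{ef},0}$. ∎

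## 3. Proof of Theorem A

The group $\mathrm{PGL}_2=\mathrm{SL}_2/\{\pm1\}$ acts on binary forms of even degree. By Klein's classification (see [Be]), each of its finite subgroups is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$.

**Lemma 1.** *Every finite subgroup $\Gamma\subset\mathrm{PGL}_2(k)$ fixes a nonzero vector of $\operatorname{Sym}^{24}k^2$.*

*Proof.* In the five cases, $\Gamma$ has a cyclic subgroup $C$ of index $d=1,2,4,6,12$ respectively. A generator of $C$ lifts to an element of finite order in $\mathrm{SL}_2(k)$, which is $\operatorname{diag}(t,t^{-1})$ in some basis $x,y$. So $C$ fixes $q=xy$, and
$$\Big(\prod_{\gamma\in\Gamma/C}\gamma q\Big)^{12/d}$$
is a nonzero $\Gamma$-invariant form of degree $24$. ∎

**Lemma 2.** *Let $L$ be a line bundle of order $13$ in $\operatorname{Pic}^0(X)$. There is a nonsplit extension*
$$0\to L\to E\to L^{-1}\to 0,$$
*and it satisfies $H^0(X,\operatorname{Sym}^{24}E)=0$.*

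*Proof.* The extension exists because $h^1(X,L^2)=g-1>0$ by Riemann–Roch.

Suppose that $s$ is a nonzero section of $\operatorname{Sym}^{24}E$. In a local frame $x,y$ of $E$ with $x$ generating $L$, write $s$ in decreasing powers of $y$:
$$s=a\,x^{24-m}y^m+b\,x^{25-m}y^{m-1}+\cdots,\qquad a\not\equiv0,\quad 0\le m\le 24.$$
Two such frames differ by a triangular substitution. Hence $m$ does not depend on the frame, and the leading terms glue to a nonzero section of
$$L^{24-m}\otimes(E/L)^{m}=L^{2(12-m)}.$$
This line bundle has degree $0$, so the section vanishes nowhere and trivializes it. Thus $a$ is a unit and, since $L$ has order $13$, we have $m=12$.

The local complements to $L$ in $E$ are the line subbundles generated by $y+cx$, where $c$ is a regular function. In the frame $x,\,y+cx$, the second coefficient of $s$ is $b-12ac$. Its vanishing is unaffected by rescaling the two frame vectors. So there is exactly one local complement for which the second coefficient vanishes, namely the one with $c=b/(12a)$. By uniqueness these complements glue. They split the extension, which is a contradiction. ∎

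*Proof of Theorem A.* Since $G$ has semisimple rank one, the simply connected cover of its derived group gives a homomorphism $\varphi:\mathrm{SL}_2\to G$ that induces an isomorphism $\mathrm{PGL}_2\cong G/Z(G)$. Let $G$ act on $V=\operatorname{Sym}^{24}k^2$ through this quotient. Lemma 1, applied to the image of a finite subgroup of $G$, gives (a).

The bundle $E$ of Lemma 2 has trivial determinant, so it is an $\mathrm{SL}_2$-bundle. It lies in the component of the trivial bundle: scale the extension class to zero, then move $L$ to $\mathcal O_X$ in $\operatorname{Pic}^0(X)$. Hence $P_0=\varphi_*E$ has degree $0$. Since $P_0(V)=\operatorname{Sym}^{24}E$, Lemma 2 gives (b). The Criterion applies. ∎

**Remark.** The bundle $E$ is S-equivalent to the essentially finite bundle $L\oplus L^{-1}$, so its own moduli point is not in $\Omega$. This is why the Criterion applies semicontinuity on the stack and then passes to the stable locus.

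## 4. Proof of Theorem B

Each of the two lemmas has a direct analogue for general $G$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and let $\mathfrak u$ be the Lie algebra of the unipotent radical of $B$.

In place of Klein's list we use Jordan's theorem (see [Br]): for each $r$ there is an integer $J$ such that every finite subgroup of $\mathrm{GL}_r(\mathbb C)$ has an abelian subgroup of index at most $J$. The same holds over $k$, because the entries of finitely many matrices generate a field that embeds in $\mathbb C$.

**Lemma 3.** *If $G$ is not a torus, it has a nontrivial irreducible representation in which every finite subgroup fixes a nonzero vector.*

*Proof.* Let $\lambda\ne0$ be the sum of the positive roots, viewed as a character of $B$. For $n\ge1$ put
$$R_n=\{f\in k[G]: f(hb)=\lambda(b)^nf(h)\ \text{ for all } h\in G,\ b\in B\},$$
with $G$ acting by left translation. By the Borel–Weil theorem [J, II.2 and II.5], $R_n$ is the dual of the irreducible representation of highest weight $n\lambda$. It is self-dual, because the longest element of the Weyl group sends $\lambda$ to $-\lambda$. Also $R_mR_n\subset R_{m+n}$, and $k[G]$ is a domain.

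Embed $G$ in some $\mathrm{GL}_r$, take $J$ from Jordan's theorem, and put $N=J!$. We show that $R_{2N}$ has the required property.

Let $\Gamma\subset G$ be finite, and let $A\subset\Gamma$ be an abelian subgroup of index $d\le J$. The action of $A$ on $R_1$ is diagonalizable and self-dual, so it has eigenvectors $x,y$ with mutually inverse characters. Then $A$ fixes $q=xy\in R_2$, and
$$\Big(\prod_{\gamma\in\Gamma/A}\gamma q\Big)^{N/d}$$
is a nonzero $\Gamma$-fixed vector of $R_{2N}$. ∎

**Lemma 4.** *If $V$ is a finite-dimensional representation with $V^G=0$, then $H^0(X,P_0(V))=0$ for some $G$-bundle $P_0$ of degree $0$.*

*Proof.* Write $V=\bigoplus_\mu V_\mu$ for the weight decomposition. Choose a $T$-bundle $Q$ of degree $0$ whose associated line bundle $L_\mu$ is nontrivial for every nonzero weight $\mu$ of $V$. This excludes only finitely many proper closed subgroups of $\operatorname{Pic}^0(X)^{\dim T}$.

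Cover $X$ by two affine open sets $X_1,X_2$. For each simple root $\alpha$ we have $h^1(X,L_\alpha)\ge g-1>0$. Choose a section $c_\alpha$ of $L_\alpha$ over $X_1\cap X_2$ with nonzero Čech class, and a root vector $e_\alpha\neq 0$. Then
$$\nu=\sum_{\alpha\text{ simple}}c_\alpha\otimes e_\alpha$$
is a section of $Q\times^T\mathfrak u$ over $X_1\cap X_2$. Let $P_0$ be obtained by gluing the restrictions of $Q\times^TG$ to $X_1$ and $X_2$ along the automorphism $\exp\nu$. Scaling $\nu$ to zero and then moving $Q$ to the trivial bundle shows that $P_0$ has degree $0$.

A section of $P_0(V)$ is a pair of sections $s_i=\sum_\mu s_{i,\mu}$ of $\bigoplus_\mu L_\mu\otimes V_\mu$ over $X_i$ satisfying
$$s_1=\exp(\nu)\,s_2\quad\text{on }X_1\cap X_2.\tag{$*$}$$
Suppose that such a section is nonzero, so that $s_2\neq0$. Order the weights by declaring $\mu\le\mu'$ when $\mu'-\mu$ is a nonnegative integer combination of simple roots.

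Let $\mu$ be minimal among the weights with $s_{2,\mu}\ne0$. Since $\nu$ raises weights, $(*)$ gives $s_{1,\mu}=s_{2,\mu}$. These glue to a nonzero global section of $L_\mu\otimes V_\mu$. By the choice of $Q$ we get $\mu=0$, and the section is a constant vector $v\in V_0\setminus\{0\}$. This applies to every minimal weight, so all weights occurring in $s_2$ are $\ge0$.

For a simple root $\alpha$, the $\alpha$-component of $(*)$ therefore reads
$$s_{1,\alpha}-s_{2,\alpha}=c_\alpha\otimes e_\alpha v.$$
Thus $[c_\alpha]\otimes e_\alpha v=0$ in $H^1(X,L_\alpha)\otimes V_\alpha$, and so $e_\alpha v=0$. Hence $v$ is a highest weight vector of weight $0$, and it spans a trivial representation of $G$. This contradicts $V^G=0$. ∎

*Proof of Theorem B.* The representation of Lemma 3 satisfies (a). It is nontrivial and irreducible, so it has no nonzero $G$-fixed vector, and Lemma 4 gives (b). The Criterion applies. ∎
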